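\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wts}{\stackrel{2e}{\rightharpoonup}}
\newcommand{\sts}{\stackrel{2e}{\rightarrow}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of the corrector theorem for the Maxwell system
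in a periodic medium.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a medium with a small period, the solutions of the Maxwell system
oscillate rapidly in time as well as in space. Casado-D\'{\i}az, Khedhiri and
Tayeb identified their almost periodic two-scale limit and showed that it
approximates them strongly in $L^2$. We give a simpler proof of both results,
for the same measurable coefficients and the same data. The results are
immediate for certain explicit finite sums of modulated Bloch waves.
Uniqueness for the limit problem implies that the data of these sums are
dense, and the a priori estimate then gives the general case. Neither the
two-scale compactness theorem nor the convergence of the energies is used.
The approximation obtained is also uniform in time.
\end{abstract}

\textbf{Keywords:} Maxwell system, periodic homogenization, corrector,
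Bloch waves, two-scale convergence.

\medskip

\textbf{2020 Mathematics Subject Classification:} 35B27, 35Q61, 78A48.

\section{Introduction.}

For a wave equation with oscillating coefficients,
$$\rho_\ep\,\partial^2_{tt}u_\ep-\dv(a_\ep\nabla u_\ep)=f_\ep,$$
the weak limit of the solutions is determined by elliptic homogenization
\cite{CoSp}. An approximation in the energy norm, that is, a corrector, is
harder to obtain. The elliptic corrector gives one only for specially
prepared data (\cite{BFM}, \cite{FrMu}), because in general part of the
energy is carried by fast oscillations in time. For periodic coefficients in
the whole space, these oscillations were described in \cite{BrLe} by means of
Bloch waves, and in \cite{CCMM} by means of almost periodic two-scale limits.

The same distinction arises for the Maxwell system with permittivity
$P(x/\ep)$ and permeability $Q(x/\ep)$. Its weak limit is classical
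(\cite{SaPa}, \cite{Wel}); see \cite{DoSu} for error estimates when the
permeability is constant. The corrector for general oscillating data is due
to Casado-D\'{\i}az, Khedhiri and Tayeb \cite{CKT}, and their result has two
parts. If the data two-scale converge, in the almost periodic sense in
$s=t/\ep$ and $y=x/\ep$, then the fields two-scale converge to the unique
solution of a limit system \cite[Theorem 3.15]{CKT}. If the data converge in
the strong two-scale sense, then so do the fields \cite[Theorem 3.21]{CKT}.

The proof in \cite{CKT} is the only one we know. It extracts a limit with the
two-scale compactness theorem in Besicovitch spaces \cite{CaGa}, and
identifies it by two successive passages to the limit. This requires a
spectral decomposition of the divergence-free fields, obtained from a Hodge
decomposition, the Rellich theorem and auxiliary elliptic problems. Strong
convergence is then deduced from the convergence of the energies, which
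requires an energy identity for non-smooth solutions of the limit system.

Here we prove the two theorems (Theorems \ref{Tweak} and \ref{Tstrong} below)
by starting from explicit solutions. Write the system as $D_\ep u_\ep=F_\ep$.
On functions of $(t,x,t/\ep,x/\ep)$ the operator $D_\ep$ acts as
$D+\ep^{-1}L$, where $D$ differentiates in the slow variables and $L$ in the
fast ones. If $\Phi$ and $\Psi$ are finite sums of modulated Bloch waves and
$L\Phi=0$, then
$$(D+\ep^{-1}L)(\Phi+\ep\Psi)=D\Phi+L\Psi+O(\ep).$$
The main observation is that \emph{the functions $D\Phi+L\Psi$ are dense},
since a function orthogonal to all of them solves the limit problem with zero
data. Taking $\Phi+\ep\Psi$ as a test function gives the first theorem.
Subtracting it from $u_\ep$ and applying the a priori estimate gives the
second. No subsequence is extracted. We still need the completeness of the
Bloch waves, but once the divergence constraints are left aside it follows in
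a few lines from a matrix identity. The bounds on the divergence of the data
assumed in \cite{CKT} serve only to check afterwards that the limit is
divergence-free in $y$.

The ingredients have a long history. Expansions built on a Bloch wave go back
to \cite[Chapter 4]{BLP}. For the Maxwell system the closest work is
\cite{APR}, where they are justified, with error bounds and on longer time
intervals, for smooth coefficients and an eigenvalue of constant
multiplicity. Reducing to finitely many frequencies before inverting the fast
operator is the usual way of avoiding small divisors in geometric optics and
singular limits (\cite{JMR}, \cite{Sch}). Deducing convergence from stability
and from consistency on a set with dense range is the principle of Trotter's
theorem \cite{Tro}, and was applied to perturbed functions $\Phi+\ep\Psi$ by
Kurtz \cite{Kur}. Oscillating test functions are due to Tartar (see
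\cite{Tar}), and those built on Bloch waves are also used in \cite{CKT}.
Finally, it is well known that Maxwell compactness properties do not depend
on the coefficients (see e.g.\ \cite{BPS}), and this is the idea behind
Proposition \ref{Pbloch}. We use no result from these works. The textbook
facts that we do use are stated in the next section.

\section{Notation and preliminaries}

\begin{itemize}
\item Functions take complex values, and $a\cdot b=\sum_j a_jb_j$. We fix
$T>0$ and set $\Om=(0,T)\times\RR^3$, $Y=[-1/2,1/2)$. The subscript $\sharp$
indicates $Y^3$-periodic functions. The parameter $\ep\in(0,1]$ tends to
zero, and $C$ denotes constants independent of $\ep$.

\item $CAP(\RR^N)$ is the uniform closure of the trigonometric polynomials
with arbitrary real frequencies. The mean value $M(h)$ is the limit of the
averages of $h$ over large balls centered at the origin. The Besicovitch
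space $\cB^2(\RR^N)$ is the Hilbert space with scalar product
$M(u\overline v)$ in which the exponentials $e^{i\kappa\cdot\zeta}$,
$\kappa\in\RR^N$, form an orthonormal basis. Derivatives of its elements are
taken term by term in their Fourier series. The variable $\zeta$ is $y$ for
$N=3$ and $(s,y)$ for $N=4$.

\item For $\xi\in2\pi Y^3$ let $L^2_\xi=e^{i\xi\cdot y}L^2_\sharp(Y^3)^6$.
Grouping the spatial frequencies modulo $2\pi\ZZ^3$ gives the orthogonal sums
\begin{equation}\label{sums}
\cB^2(\RR^3)^6=\bigoplus_{\xi\in2\pi Y^3}L^2_\xi,\qquad
\cB^2(\RR^4)^6=\bigoplus_{\omega\in\RR,\ \xi\in2\pi Y^3}e^{i\omega s}L^2_\xi .
\end{equation}
Multiplication by a matrix with entries in $L^\infty_\sharp(Y^3)$ is a
bounded operator which preserves each summand. The elements of a summand are
ordinary functions, and their term by term derivatives are their
distributional derivatives.

\item A function in a Bochner space $L^2(O;X)$, with $X$ a Hilbert space, has
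only countably many nonzero components in any orthonormal basis of $X$.
Conditions on these components can therefore be checked one at a time, even
if $X$ is not separable.

\item Let $h=e^{i(\omega s+\eta\cdot y)}p(y)$, with $(\omega,\eta)\in\RR^4$
and $p\in L^1_\sharp(Y^3)$. Then
\begin{equation}\label{RL}
\int_\Om\varphi(t,x)\,h\Big(\frac t\ep,\frac x\ep\Big)\,dxdt\to
M(h)\int_\Om\varphi\,dxdt,\qquad\forall\,\varphi\in C^\infty_c(\RR^4),
\end{equation}
and similarly on $\RR^3$ without the variables $t,s$. This is the
Riemann--Lebesgue lemma if $p$ is a trigonometric polynomial. The general
case follows by density, because
$\int_{|x|<R}|p(x/\ep)|\,dx\le C_R\|p\|_{L^1(Y^3)}$.

\item If $\cA$ is skew-adjoint in a Hilbert space and $K$ is bounded,
self-adjoint and coercive, then $K^{-1}\cA$ is skew-adjoint for the scalar
product $(K\cdot,\cdot)$. This is immediate from the definition of the
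adjoint.

\item We use Stone's theorem and Duhamel's formula in the following standard
form (cf.\ \cite{Bal}). Let $\cA$ be skew-adjoint in a Hilbert space $X$, and
give $\dom\cA$ the graph norm. For $u^0\in X$ and $F\in L^2(0,T;X)$, the
function
$$u(t)=e^{-t\cA}u^0+\int_0^te^{-(t-\tau)\cA}F(\tau)\,d\tau$$
belongs to $C([0,T];X)$ and satisfies
\begin{equation}\label{est}
\sup_{t\in[0,T]}\|u(t)\|_X\le\|u^0\|_X+\sqrt T\,\|F\|_{L^2(0,T;X)}.
\end{equation}
For every $v\in C^1([0,T];\dom\cA)$ with $v(T)=0$, it also satisfies
\begin{equation}\label{weak}
-\int_0^T(u,\partial_tv+\cA v)_X\,dt=(u^0,v(0))_X+\int_0^T(F,v)_X\,dt.
\end{equation}
Moreover, let $\mathcal C$ span a dense subspace of $\dom\cA$. Then $u$ is
the only element of $L^2(0,T;X)$ which satisfies (\ref{weak}) for all
$v=\theta(t)c$, with $c\in\mathcal C$, $\theta$ smooth and $\theta(T)=0$.
(By density one may take $c$ in a spectral subspace on which $\cA$ is
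bounded, and there (\ref{weak}) is a linear ordinary differential equation.)
\end{itemize}

\section{Position of the problem and main results.}

We study the solutions of
\begin{equation}\label{max}
\left\{\begin{aligned}
&\partial_tB_\ep+\curl_xE_\ep=f_\ep&&\text{in }\Om,\\
&P\big(\tfrac x\ep\big)\partial_tE_\ep
 -\curl_x\big(Q^{-1}\big(\tfrac x\ep\big)B_\ep\big)=g_\ep&&\text{in }\Om,\\
&B_\ep(0)=B^0_\ep,\quad E_\ep(0)=E^0_\ep&&\text{in }\RR^3.
\end{aligned}\right.
\end{equation}
We assume throughout that, for some $\alpha>0$,
\begin{gather}
P,Q\in L^\infty_\sharp(Y^3)^{3\times3}\ \text{ are hermitian},\qquad
P,Q\ge\alpha I\ \text{ a.e.},\label{hcoef}\\
f_\ep,g_\ep\ \text{ are bounded in }L^2(\Om)^3,\qquad
B^0_\ep,E^0_\ep\ \text{ are bounded in }L^2(\RR^3)^3.\label{hdata}
\end{gather}
The remaining standing assumption of \cite{CKT} will be used only where it is
mentioned:
\begin{equation}\label{hdiv}
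\left\{\begin{aligned}
&\dv_xf_\ep,\ \dv_xg_\ep\ \text{ are bounded in }L^2(\Om),\\
&\dv_xB^0_\ep,\ \dv_x\big(P\big(\tfrac x\ep\big)E^0_\ep\big)\
\text{ are bounded in }L^2(\RR^3).
\end{aligned}\right.
\end{equation}

To put (\ref{max}) in symmetric form, let $K=\operatorname{diag}(Q,P)$ and
$K_\ep=K(x/\ep)$. For $\eta\in\RR^3$, define the $6\times6$ matrix
$A(\eta)=\sum_{j=1}^3\eta_jA_j$ by
$$A(\eta)(H,E)=(\eta\times E,\,-\eta\times H).$$
It is real and symmetric, and the double cross product formula gives
\begin{equation}\label{cube}
A(\eta)^3=|\eta|^2A(\eta).
\end{equation}
With $u_\ep=(Q^{-1}(x/\ep)B_\ep,E_\ep)$,
$u^0_\ep=(Q^{-1}(x/\ep)B^0_\ep,E^0_\ep)$ and
$F_\ep=K_\ep^{-1}(f_\ep,g_\ep)$, problem (\ref{max}) reads
\begin{equation}\label{sym}
D_\ep u_\ep:=\partial_tu_\ep+K_\ep^{-1}A(\partial_x)u_\ep=F_\ep,\qquad
u_\ep(0)=u^0_\ep .
\end{equation}

All scalar products will carry the weight $K$. We denote by $\cH_N$ the space
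$\cB^2(\RR^N)^6$ with $\langle v,w\rangle=M(Kv\cdot\overline w)$. The sums
(\ref{sums}) remain orthogonal, since $K$ preserves the summands. For
$O=\RR^3$, $N=3$, or $O=\Om$, $N=4$, we set
$$(u,v)_\ep=\int_OK_\ep u\cdot\overline v\ \text{ in }L^2(O)^6,\qquad
(\hat u,\hat v)=\int_O\langle\hat u,\hat v\rangle\ \text{ in }L^2(O;\cH_N).$$
The corresponding norms $\|\cdot\|_\ep$ and $\|\cdot\|$ are equivalent to the
usual ones, uniformly in $\ep$.

By the Fourier transform, $A(\partial_x)$ is skew-adjoint in $L^2(\RR^3)^6$.
Its domain is $H(\curl;\RR^3)^2$, in which $C^\infty_c(\RR^3)^6$ is dense.
Hence $K_\ep^{-1}A(\partial_x)$ is skew-adjoint for $(\cdot,\cdot)_\ep$, and
(\ref{sym}) has a unique weak solution, which satisfies (\ref{est}) and
(\ref{weak}). In particular, $u_\ep$ is bounded in $C([0,T];L^2(\RR^3))^6$.

For a function $\psi(z,\zeta)$ on $O\times\RR^N$ we write
$\psi^\ep(z)=\psi(z,z/\ep)$. The notions of convergence are those of
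\cite{CKT}, and apply to vector fields componentwise.

\begin{Def}
Let $u_\ep$ be bounded in $L^2(O)$ and let $\hat u\in L^2(O;\cB^2(\RR^N))$.
Two-scale convergence, $u_\ep\wts\hat u$, means that
$\int_Ou_\ep\psi^\ep\to\int_OM(\hat u\psi)$ for all
$\psi\in C_c(O;CAP(\RR^N))$. Strong two-scale convergence,
$u_\ep\sts\hat u$, means that $\int_Ou_\ep v_\ep\to\int_OM(\hat u\hat v)$ for
all bounded sequences $v_\ep\wts\hat v$.
\end{Def}

Since the coefficients are only measurable, we need test functions which are
not continuous in $y$. We call \emph{profile} a finite sum of functions
$\varphi(z)w(\zeta)$, where $\varphi\in C^\infty_c(\RR^N)$ and $w$ lies in one
of the summands of (\ref{sums}). Profiles are stable under multiplication by
bounded periodic matrices, and (\ref{RL}) gives
\begin{equation}\label{iso}
(\Theta_1^\ep,\Theta_2^\ep)_\ep\to(\Theta_1,\Theta_2)\qquad
\text{for all profiles }\Theta_1,\Theta_2 .
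\end{equation}
The following properties are the usual elementary ones (cf.\ \cite{All} for
the periodic case).

\begin{Pro}\label{Pts}
Let $u_\ep$ be any bounded sequence in $L^2(O)^6$, and
$\hat u\in L^2(O;\cH_N)$.
\begin{enumerate}
\item $u_\ep\wts\hat u$ if and only if
$(u_\ep,\Theta^\ep)_\ep\to(\hat u,\Theta)$ for every profile $\Theta$. It
suffices to check this on a set of profiles which is dense in
$L^2(O;\cH_N)$. Multiplication by a bounded periodic matrix preserves both
kinds of two-scale convergence.
\item If $u_\ep\sts\hat u$, then
$\|u_\ep-\Theta^\ep\|_\ep\to\|\hat u-\Theta\|$ for every profile $\Theta$ and
for every $\Theta\in L^2(O;CAP(\RR^N))^6$.
\item If for each $\delta>0$ some profile $\Theta$ satisfies
$\|\hat u-\Theta\|\le\delta$ and
$\limsup_{\ep\to0}\|u_\ep-\Theta^\ep\|_\ep\le\delta$, then $u_\ep\sts\hat u$.
\end{enumerate}
\end{Pro}

\begin{proof}
1. Let $\cT$ be the span of the profiles
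$\varphi(z)e^{i\kappa\cdot\zeta}c$, with $\varphi\in C^\infty_c(O)$,
$\kappa\in\RR^N$, $c\in\CC^6$. It is dense in $L^2(O;\cH_N)$ and in
$L^2(O;CAP)^6$. The seminorm
$$\Theta\mapsto\limsup_{\ep\to0}\Big|\int_Ou_\ep\cdot\overline{\Theta^\ep}
-\int_OM(\hat u\cdot\overline\Theta)\Big|$$
is continuous on $L^2(O;CAP)^6$, and by (\ref{iso}) it is at most
$C\|\Theta\|$ on profiles. So it is equivalent to say that it vanishes on
$C_c(O;CAP)^6$, on $\cT$, on all profiles, or on a dense set of profiles.
Replacing $\Theta$ by $K\Theta$ introduces the weight. For the last
assertion, move the matrix onto $\Theta$ in the case of $\wts$, and then onto
$v_\ep$ in the case of $\sts$. It follows that $u_\ep\sts\hat u$ if and only
if $(u_\ep,v_\ep)_\ep\to(\hat u,\hat v)$ whenever $v_\ep\wts\hat v$.

2. By (\ref{iso}), $\Theta^\ep\wts\Theta$ for every profile. Taking
$v_\ep=\Theta^\ep$ shows that $u_\ep\wts\hat u$, so we may also take
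$v_\ep=u_\ep$. Now expand $\|u_\ep-\Theta^\ep\|_\ep^2$. The result extends
from $\cT$ to $L^2(O;CAP)^6$ by density.

3. If $v_\ep\wts\hat v$, then
$(\Theta^\ep,v_\ep)_\ep\to(\Theta,\hat v)$ by part 1. Therefore
$\limsup_{\ep\to0}|(u_\ep,v_\ep)_\ep-(\hat u,\hat v)|\le C\delta$, with $C$
independent of $\delta$.
\end{proof}

The hypothesis of the two theorems is that
\begin{equation}\label{hconv}
f_\ep\wts\hat f,\quad g_\ep\wts\hat g\ \text{ in }\Om,\qquad
B^0_\ep\wts\hat B^0,\quad E^0_\ep\wts\hat E^0\ \text{ in }\RR^3 .
\end{equation}
By Proposition \ref{Pts}, this amounts to
$$F_\ep\wts\hat F:=K^{-1}(\hat f,\hat g),\qquad
u^0_\ep\wts\hat u^0:=(Q^{-1}\hat B^0,\hat E^0),$$
and likewise for strong convergence. To describe the limit, we introduce the
slow and fast operators
$$D=\partial_t+K(y)^{-1}A(\partial_x),\qquad
L=\partial_s+K(y)^{-1}A(\partial_y).$$

\begin{Def}
Let $\cN$ be the space of $W\in\cH_4$ such that
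$\partial_s(KW)+A(\partial_y)W=0$. As in \cite{CKT}, let $\cM$ be the space of
$(U,V)\in\cB^2(\RR^4)^6$ such that
$$\partial_sU+\curl_yV=0,\quad\partial_s(PV)-\curl_y(Q^{-1}U)=0,\quad
\dv_yU=\dv_y(PV)=0 .$$
We set $\cN_0=\{(Q^{-1}U,V):(U,V)\in\cM\}$. Thus $\cN_0\subset\cN$ are closed
subspaces of $\cH_4$.
\end{Def}

\begin{Pro}\label{Pbloch}
The space $\cH_3$ has an orthonormal basis $(\phi_n)_{n\in J}$ such that each
$\phi_n$ belongs to some $L^2_\xi$ and satisfies
$$K^{-1}A(\partial_y)\phi_n=-i\lambda_n\phi_n,\qquad\lambda_n\in\RR .$$
The waves $e^{i\omega s}\phi_n$, with $\omega\in\RR$ and $n\in J$, form an
orthonormal basis of $\cH_4$. Those with $\omega=\lambda_n$, which we call
resonant, form an orthonormal basis of $\cN$.
\end{Pro}

\begin{proof}
Fix $\xi$. In $L^2_\xi$, the operator $iA(\partial_y)$ multiplies the Fourier
coefficient of frequency $\eta\in\xi+2\pi\ZZ^3$ by the symmetric matrix
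$-A(\eta)$. Hence $S=iK^{-1}A(\partial_y)$, with its maximal domain, is
self-adjoint for $\langle\cdot,\cdot\rangle$.

Let $G$ be the Fourier multiplier with symbol $-A(\eta)/|\eta|^2$, taken to
be zero at $\eta=0$. It is compact, since its symbol tends to zero at
infinity. By (\ref{cube}) we have $(KS)G(KS)=KS$, that is,
$$v-GKSv\in\ker S,\qquad\forall\,v\in\dom S .$$
Let $\Pi_Z$ be the orthogonal projection onto $Z=(\ker S)^\perp$, a subspace
which reduces $S$. Then $v=\Pi_ZGKSv$ for $v\in Z\cap\dom S$, and so
$$(S-i)^{-1}=\Pi_Z\,G\,K\,S(S-i)^{-1}\quad\text{on }Z .$$
The right-hand side is compact. Thus $Z$ has an orthonormal basis of
eigenvectors of $S$. We add any orthonormal basis of $\ker S$, and take the
union over $\xi$.

The other assertions follow from (\ref{sums}), because
$W=\sum e^{i\omega s}W_{\omega,\xi}$, with $W_{\omega,\xi}\in L^2_\xi$,
belongs to $\cN$ exactly when $SW_{\omega,\xi}=\omega W_{\omega,\xi}$ for all
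$\omega$ and $\xi$.
\end{proof}

Consequently the value at $s=0$, defined by
$$W=\sum_na_ne^{i\lambda_ns}\phi_n\ \longmapsto\
\gamma W=W_{|s=0}:=\sum_na_n\phi_n,$$
is a unitary map from $\cN$ onto $\cH_3$.

For a closed subspace $\cV$ of $\cN$, the \emph{limit problem in $\cV$}
consists in finding $\hat u\in L^2(\Om;\cV)$ such that
\begin{equation}\label{lim}
-(\hat u,D\Phi)=(\hat u^0,\gamma\Phi(0))+(\hat F,\Phi)
\end{equation}
for all $\Phi=\varphi(t,x)W(s,y)$, with $W\in\cV$,
$\varphi\in C^\infty_c(\RR^4)$ and $\varphi(T,\cdot)=0$. Here and below,
$\Phi(t)$ denotes the value at the slow time $t$.

\begin{Pro}\label{Plim}
For all $\hat u^0\in L^2(\RR^3;\cH_3)$ and $\hat F\in L^2(\Om;\cH_4)$, the
limit problem in $\cV$ has a unique solution. Uniqueness persists if $W$ only
runs through an orthonormal basis of $\cV$. The solution belongs to
$C([0,T];L^2(\RR^3;\cV))$, and
\begin{equation}\label{estlim}
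\sup_{t\in[0,T]}\|\hat u(t)\|\le\|\hat u^0\|+\sqrt T\,\|\hat F\| .
\end{equation}
\end{Pro}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\cH_4$ onto $\cV$. For
$k\in\RR^3$, the operator $\Lambda(k)=\Pi K^{-1}A(k)$ is bounded and
self-adjoint on $\cV$, and it is linear in $k$. By the Fourier transform in
$x$, $\cA=\Lambda(\partial_x)$ is skew-adjoint in $X=L^2(\RR^3;\cV)$.
Truncation in $k$ shows that $H^1(\RR^3;\cV)$ is dense in $\dom\cA$. Hence so
is the span of the functions $\varphi(x)W$, with
$\varphi\in C^\infty_c(\RR^3)$ and $W$ in an orthonormal basis of $\cV$.
Now (\ref{lim}) is (\ref{weak}) with the data $\Pi\gamma^{-1}\hat u^0$ and
$\Pi\hat F$, and (\ref{estlim}) follows from (\ref{est}).
\end{proof}

We come to the explicit solutions. A \emph{packet} is a finite sum of
functions $\varphi(t,x)e^{i\omega s}\phi_n(y)$, with
$\varphi\in C^\infty_c(\RR^4)$. It is \emph{resonant} if all its waves are
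resonant. We have
\begin{equation}\label{diag}
L(e^{i\omega s}\phi_n)=i(\omega-\lambda_n)e^{i\omega s}\phi_n .
\end{equation}
Thus $L\Phi=0$ for a resonant packet $\Phi$, while $L\Psi$ takes its values
in $\cN^\perp$ for any packet $\Psi$. Given such $\Phi$ and $\Psi$, set
\begin{equation}\label{ans}
v_\ep=\Phi^\ep+\ep\Psi^\ep,\qquad\Theta=D\Phi+L\Psi .
\end{equation}
Since $A(\partial_y)\phi_n\in L^2_{loc}(\RR^3)^6$, the function $v_\ep$
belongs to $C^1([0,T];H(\curl;\RR^3)^2)$, and the Leibniz rule gives
$D_\ep v_\ep=\Theta^\ep+\ep(D\Psi)^\ep$. No derivative falls on $K$. As
$\Theta$, $\Psi$ and $D\Psi$ are profiles, we obtain
\begin{equation}\label{cons}
\|D_\ep v_\ep-\Theta^\ep\|_\ep
+\sup_{t\in[0,T]}\|v_\ep(t)-\Phi^\ep(t)\|_\ep\le C\ep,\qquad
\Phi^\ep(0)=(\gamma\Phi(0))^\ep,
\end{equation}
where $C$ depends on $\Psi$. Both theorems rest on the following density
property.

\begin{Pro}\label{Pdens}
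Let $t_0\in\{0,T\}$. Let $\cR_{t_0}$ be the space of profiles
$D\Phi+L\Psi$, where $\Phi$ is a resonant packet, $\Psi$ is a packet and
$\Phi(t_0)=\Psi(t_0)=0$. Then $\cR_{t_0}$ is dense in $L^2(\Om;\cH_4)$.
\end{Pro}

\begin{proof}
Let $\hat v$ be orthogonal to $\cR_T$. Taking $\Phi=0$ and using
(\ref{diag}), we see that $\hat v$ has no component on the non-resonant
waves, so $\hat v\in L^2(\Om;\cN)$. Taking $\Psi=0$, we see that $\hat v$
satisfies (\ref{lim}) with zero data for every resonant wave $W$. By
Proposition \ref{Plim}, $\hat v=0$.

The change of variables $(t,x,s,y)\mapsto(T-t,-x,s,y)$ preserves the norm,
the packets and the resonant packets. It commutes with $L$ and changes the
sign of $D$. It therefore maps $\cR_T$ onto $\cR_0$.
\end{proof}

We can now identify the two-scale limit. The second part of the next theorem
is \cite[Theorem 3.15]{CKT}.

\begin{Thm}\label{Tweak}
Assume (\ref{hcoef}), (\ref{hdata}) and (\ref{hconv}), and let
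$\hat u=(Q^{-1}\hat B,\hat E)$ be the solution of the limit problem in $\cN$.
Then the solutions of (\ref{max}) satisfy
$$B_\ep\wts\hat B,\qquad E_\ep\wts\hat E\qquad\text{in }\Om .$$
If (\ref{hdiv}) also holds, then $(\hat B,\hat E)$ is the unique element of
$L^\infty(0,T;L^2(\RR^3;\cM))$ which satisfies, in the weak sense and for
every $(U,V)\in\cM$,
\begin{equation}\label{pbli}
\left\{\begin{aligned}
&\partial_tM\big(Q^{-1}\hat B\cdot\overline U+P\hat E\cdot\overline V\big)
+\dv_xM\big(\hat E\times\overline{Q^{-1}U}
-Q^{-1}\hat B\times\overline V\big)\\
&\qquad=M\big(Q^{-1}\hat f\cdot\overline U+\hat g\cdot\overline V\big)
\quad\text{in }\Om,\\
&M\big(Q^{-1}\hat B\cdot\overline U+P\hat E\cdot\overline V\big)_{|t=0}
=M\big(Q^{-1}\hat B^0\cdot\overline U_{|s=0}
+P\hat E^0\cdot\overline V_{|s=0}\big).
\end{aligned}\right.
\end{equation}
\end{Thm}

\begin{proof}
Let $\Theta=D\Phi+L\Psi\in\cR_T$, and define $v_\ep$ by (\ref{ans}). Since
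$v_\ep(T)=0$, the weak form (\ref{weak}) of (\ref{sym}) gives
$$-(u_\ep,D_\ep v_\ep)_\ep=(u^0_\ep,v_\ep(0))_\ep+(F_\ep,v_\ep)_\ep .$$
We use (\ref{cons}) and the convergence of the data, then (\ref{lim}), and
finally the orthogonality of $L\Psi$ to $\cN$:
$$-\lim_{\ep\to0}(u_\ep,\Theta^\ep)_\ep
=(\hat u^0,\gamma\Phi(0))+(\hat F,\Phi)=-(\hat u,D\Phi)=-(\hat u,\Theta).$$
As $\cR_T$ is dense, part 1 of Proposition \ref{Pts} gives
$u_\ep\wts\hat u$, and hence the convergence of $B_\ep$ and $E_\ep$.

Assume now (\ref{hdiv}). Then
$\dv_xB_\ep(t)=\dv_xB^0_\ep+\int_0^t\dv_xf_\ep\,d\tau$ is bounded in
$L^2(\Om)$. For $\psi=\varphi(t,x)e^{-i(\omega s+\eta\cdot y)}$ with
$\varphi\in C^\infty_c(\Om)$, an integration by parts gives
$$0=\lim_{\ep\to0}\ \ep\int_\Om\psi^\ep\dv_xB_\ep
=i\int_\Om\varphi\ \eta\cdot M\big(\hat Be^{-i(\omega s+\eta\cdot y)}\big).$$
Thus $\dv_y\hat B=0$. The same argument applied to $P(x/\ep)E_\ep$ gives
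$\dv_y(P\hat E)=0$. So $\hat u$ takes its values in $\cN_0$. It therefore
solves the limit problem in $\cN_0$, whose solution is unique and continuous
in $t$ by Proposition \ref{Plim}.

It remains to see that this problem is the weak form of (\ref{pbli}). Put
$W=(Q^{-1}U,V)$. Since $K^{-1}A_j$ is self-adjoint in $\cH_4$, (\ref{lim}) is
the weak form of
\begin{equation}\label{limW}
\partial_t\langle\hat u,W\rangle
+\sum_{j=1}^3\partial_{x_j}M(A_j\hat u\cdot\overline W)
=\langle\hat F,W\rangle,\qquad
\langle\hat u,W\rangle_{|t=0}=\langle\hat u^0,\gamma W\rangle .
\end{equation}
This is (\ref{pbli}), because $Q$ is hermitian and
$A_j\hat u\cdot\overline W$ is the $j$-th component of
$\hat E\times\overline{Q^{-1}U}-Q^{-1}\hat B\times\overline V$.
\end{proof}

\begin{Rem}
Under (\ref{hdiv}) we also recover the expansion in plane waves of
\cite[Remark 3.17]{CKT}. The equations defining $\cN_0$ respect
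(\ref{sums}), so $\cN_0$ is the orthogonal sum of the spaces
$\cV_{\lambda,\xi}=\cN_0\cap e^{i\lambda s}L^2_\xi$.

These spaces have finite dimension. For $\lambda\ne0$ this follows from the
compactness in the proof of Proposition \ref{Pbloch}, which also shows that,
for each $\xi$, only a discrete set of values of $\lambda$ occurs. For
$\lambda=0$, note that $\ker S$ is the closed span of the fields
$e^{i\eta\cdot y}(\eta,0)$ and $e^{i\eta\cdot y}(0,\eta)$,
$\eta\in\xi+2\pi\ZZ^3$, together with the constants if $\xi=0$. The
divergence conditions express orthogonality to the former fields. Hence
$\cV_{0,\xi}=\{0\}$ for $\xi\ne0$, and $\dim\cV_{0,0}=6$.

Let $W_1,\dots,W_m$ be an orthonormal basis of $\cV_{\lambda,\xi}$, and let
$\sum_la_l(t,x)W_l$ be the component of $\hat u$ in this space. Since $A_j$
preserves the summands of (\ref{sums}), equation (\ref{limW}) becomes the
finite symmetric hyperbolic system
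$$\partial_ta_l+\sum_{j=1}^3\sum_{q=1}^m
M(A_jW_q\cdot\overline{W_l})\,\partial_{x_j}a_q
=\langle\hat F,W_l\rangle,\qquad
a_l(0)=\langle\hat u^0,\gamma W_l\rangle,\qquad1\le l\le m .$$
\end{Rem}

We end with the corrector result. Its first assertion is
\cite[Theorem 3.21]{CKT}, here without assumption (\ref{hdiv}).

\begin{Thm}\label{Tstrong}
Assume (\ref{hcoef}) and (\ref{hdata}), and suppose that the convergences
(\ref{hconv}) are strong two-scale convergences. Then, with the notation of
Theorem \ref{Tweak},
$$B_\ep\sts\hat B,\qquad E_\ep\sts\hat E\qquad\text{in }\Om .$$
In particular, if $\hat B_m,\hat E_m\in L^2(\Om;CAP(\RR^4))^3$ converge to
$\hat B,\hat E$ in $L^2(\Om;\cB^2(\RR^4))^3$, then
\begin{equation}\label{corr}
\lim_{m\to\infty}\limsup_{\ep\to0}\int_\Om\Big(
\big|B_\ep-\hat B_m\big(t,x,\tfrac t\ep,\tfrac x\ep\big)\big|^2+
\big|E_\ep-\hat E_m\big(t,x,\tfrac t\ep,\tfrac x\ep\big)\big|^2\Big)dxdt=0 .
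\end{equation}
Moreover, for every $\delta>0$ there is a resonant packet $\Phi$ such that
\begin{equation}\label{unif}
\sup_{t\in[0,T]}\|\hat u(t)-\Phi(t)\|\le\delta,\qquad
\limsup_{\ep\to0}\sup_{t\in[0,T]}\|u_\ep(t)-\Phi^\ep(t)\|_\ep\le\delta .
\end{equation}
\end{Thm}

\begin{proof}
Fix $\delta>0$. Since the $\phi_n$ form a basis of $\cH_3$, there is a
resonant packet $\Phi_1$ with $\|\hat u^0-\gamma\Phi_1(0)\|\le\delta/2$. By
Proposition \ref{Pdens}, there is $D\Phi_2+L\Psi\in\cR_0$ at distance at most
$\delta/(2\sqrt T)$ from $\hat F-D\Phi_1$. Set $\Phi=\Phi_1+\Phi_2$, and
define $v_\ep$ and $\Theta$ by (\ref{ans}). As $\Phi_2(0)=0$,
\begin{equation}\label{close}
\|\hat u^0-\gamma\Phi(0)\|+\sqrt T\,\|\hat F-\Theta\|\le\delta .
\end{equation}

The function $\Phi$ solves the limit problem in $\cN$ with the data
$\gamma\Phi(0)$ and $\Theta$. This follows from an integration by parts in
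$(t,x)$, because $\gamma$ is unitary and $L\Psi$ is orthogonal to $\cN$.
Estimate (\ref{estlim}) for $\hat u-\Phi$ then gives the first inequality in
(\ref{unif}).

Estimate (\ref{est}) for $u_\ep-v_\ep$ reads
$$\sup_{t\in[0,T]}\|u_\ep(t)-v_\ep(t)\|_\ep\le
\|u^0_\ep-v_\ep(0)\|_\ep+\sqrt T\,\|F_\ep-D_\ep v_\ep\|_\ep .$$
By (\ref{cons}) and part 2 of Proposition \ref{Pts}, applied to the data, the
right-hand side tends to the left-hand side of (\ref{close}). Using
(\ref{cons}) again to replace $v_\ep$ by $\Phi^\ep$, we get the second
inequality in (\ref{unif}).

Since $\delta$ is arbitrary, (\ref{unif}) and part 3 of Proposition
\ref{Pts} give $u_\ep\sts\hat u$. By part 1,
$(B_\ep,E_\ep)\sts(\hat B,\hat E)$. Part 2 applied to this sequence gives
(\ref{corr}).
\end{proof}

\end{document}
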